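\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title[Almost complex structures of prescribed rank]{Almost complex structures of prescribed rank:\\ an $h$-principle and upper bounds}
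\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $h$-principle of Coelho, Placini and Stelzig for lower bounds on the rank of the Nijenhuis tensor to one which also imposes upper bounds. It follows that an even dimensional parallelizable manifold carries almost complex structures of every positive constant rank allowed by linear algebra. More generally, a formal Nijenhuis tensor of constant positive rank is realized up to homotopy if its kernel is trivial, is flat, or comes from a transversely holomorphic foliation. With no assumption on the topology, every almost complex structure in dimension $2n$ is a $C^0$-limit of structures of rank at most $5n/8$. In dimension $6$ this means rank at most one.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a manifold of dimension $2n\geq4$, without boundary but possibly non-compact. The failure of an almost complex structure $J$ on $X$ to be integrable is measured by the Nijenhuis tensor
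\[
N_J=\operatorname{pr}^{0,2}\circ\, d\colon A^{1,0}_X\lra A^{0,2}_X,
\]
whose pointwise complex rank we call the \emph{rank of $J$}. A \emph{formal pair} $(J,N)$ consists of an almost complex structure and an arbitrary complex bundle map $N\colon A^{1,0}_X\to A^{0,2}_X$. Coelho, Placini and Stelzig \cite[Theorem~A]{CPS} proved that the condition $\rank N_J\geq r$ satisfies the $h$-principle: its solutions have the homotopy type of the formal pairs with $\rank N\geq r$.

Their method needs the condition to be open. An upper bound on the rank is instead a system of nonlinear differential equations, and the extreme case of rank zero is Yau's problem on the existence of complex structures \cite[Problem~52]{Yau93}. To our knowledge that problem is open in every dimension $2n\geq 6$, notwithstanding the recent complex structures on $S^6$ (see \cite{Engel}). Intermediate ranks have been realized on particular manifolds. Tori are treated in \cite{CPS}. Sillari and Tomassini \cite{ST} wrote down the equations for prescribed rank on a parallelizable manifold, solved them on several solvmanifolds, and classified the ranks of left-invariant structures on $6$-nilmanifolds. We know of no earlier existence theorem with an upper bound on the rank that applies to all closed parallelizable manifolds, or to all closed almost complex manifolds. We prove theorems of both kinds.

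\subsection{The $h$-principle}
For a smooth map $u=(x,y_1,\dots,y_{k+1})\colon X\to\C^{k+2}$ put
\[
\alpha_j(u):=dy_j-y_{j+1}\,dx,\qquad \alpha(u):=(\alpha_1(u),\dots,\alpha_k(u)).
\]
We call $u$ a \emph{chain of length $k$} for $J$ if these $k$ forms are of type $(1,0)$ and pointwise independent. We have $d\alpha_j=dx\wedge dy_{j+1}$, which equals $dx\wedge\alpha_{j+1}$ for $j<k$. A chain therefore satisfies
\begin{equation}\label{eq:chain}
N_J\alpha_1=\dots=N_J\alpha_{k-1}=0,\qquad N_J\alpha_k=\delbar x\wedge\delbar y_{k+1},
\end{equation}
and it forces $\rank N_J\leq n-k+1$ everywhere.

Let $\cG_k^r$ be the space of pairs $(J,u)$, where $\rank N_J\geq r$ everywhere and $u$ is a chain of length $k$ for $J$. Its formal counterpart $\cF_k^r$ is the space of tuples $(J,N,a_1,\dots,a_k,\xi,\eta)$. Here $(J,N)$ is a formal pair with $\rank N\geq r$ everywhere, the $a_j$ are pointwise independent $(1,0)$-forms, $\xi$ and $\eta$ are $(0,1)$-forms, and for $k\geq1$ we require $Na_1=\dots=Na_{k-1}=0$ and $Na_k=\xi\wedge\eta$. Both spaces carry the $C^\infty$-topology.

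\begin{thmintro}\label{thmA}
For all $0\leq k\leq n$ and all $r$, the map
\[
\cG_k^r\lra\cF_k^r,\qquad (J,u)\longmapsto (J,N_J,\alpha(u),\delbar x,\delbar y_{k+1}),
\]
is a weak homotopy equivalence.
\end{thmintro}

For $k=0$ the data $u,\xi,\eta$ are contractible choices, and one recovers the $h$-principle of \cite{CPS}. For larger $k$ the theorem produces structures with $r\leq\rank N_J\leq n-k+1$, and the two bounds may coincide:

\begin{corintro}\label{corA}
Suppose that $(TX,J)$ is a trivial complex vector bundle. For every $r$ with $1\leq r\leq\min\{n,\binom n2\}$, the structure $J$ is homotopic to one of constant rank $r$.
\end{corintro}

The largest value of $r$ is \cite[Corollary~A.4]{CPS}. The corollary shows that the prescribed rank problem of \cite{ST} can be solved for every positive constant rank on every parallelizable manifold. The value $r=0$ cannot be included, because there are closed parallelizable $4$-manifolds without complex structures \cite{Yau76}.

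A chain is a map to the jet space $J^k(\C,\C)$ which is transverse to the holomorphic Cartan distribution. The idea of inducing $J$ from a map transverse to a holomorphic distribution, and of computing $N_J$ from the torsion of that distribution, is due to Demailly and Gaussier \cite{DG}; see also Shin \cite{Shin}. The $h$-principle for maps transverse to bracket-generating distributions goes back to Gromov \cite{Gromov} and is proved in \cite{dPS,Bhowmick}. The case $k=n$, $r=0$ of Theorem~\ref{thmA} can be deduced from it. We use an explicit oscillation instead, which also keeps $J$ close to its initial value.

\subsection{Existence on general manifolds}
A chain requires a trivial summand of $TX$. However, chains can be inserted into balls, and this leads to results for other tangent bundles.

We say that a complex vector bundle $Q$ of rank $k$ is \emph{of Haefliger type} if a neighborhood of its zero section is covered by smooth maps to $\C^k$ which are locally biholomorphic on the fibers and locally differ by biholomorphisms of the target. Their level sets form a transversely holomorphic foliation, cf.\ \cite{Haefliger}. Trivial bundles, flat bundles and smooth pull-backs of tangent bundles of complex manifolds are of this type.

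\begin{thmintro}\label{thmB}
Let $(J,N)$ be a formal pair of constant rank $r\geq1$ such that $(\ker N)^*$ is of Haefliger type. Then $(J,N)$ is homotopic, through formal pairs of constant rank $r$, to a pair $(J',N_{J'})$ with $J'$ arbitrarily $C^0$-close to $J$.
\end{thmintro}

\begin{corintro}\label{corB}
Let $2n\geq10$ and $1\leq r\leq n$. If $(TX,J)$ has a direct summand of Haefliger type of rank $n-r$, then $J$ is homotopic to a structure of constant rank $r$. In particular, if $X$ is closed and connected with $\chi(X)=0$, then every homotopy class contains a structure of constant rank $n-1$.
\end{corintro}

If the rank is allowed to vary from point to point, no topological hypothesis is needed.

\begin{thmintro}\label{thmC}
Every almost complex structure on a $2n$-manifold can be $C^0$-approximated by, and hence is homotopic to, almost complex structures whose rank is at most $\lfloor 5n/8\rfloor$ at every point.
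\end{thmintro}

\begin{corintro}
Every almost complex structure on a $6$-manifold (resp.\ $8$-manifold) is homotopic to one whose rank is everywhere at most $1$ (resp.\ at most $2$).
\end{corintro}

Any improvement of the bound in dimension $6$ would answer Yau's problem in that dimension affirmatively. We do not claim that the constant $5/8$ is optimal in general, or that the hypothesis on $\ker N$ in Theorem~\ref{thmB} is necessary. On open manifolds of sufficiently small homotopy dimension, rank zero is attainable by work of Landweber and Adachi \cite{Landweber,Adachi}.

\subsection{Structure of the paper}
Section~\ref{sec:h} fixes the notation and proves a relative version of Theorem~\ref{thmA}, followed by Corollary~\ref{corA} and examples. In Section~\ref{sec:ex} we first solve the equations outside a union of balls and then fill the balls with chains. This gives Theorem~\ref{thmB}. Together with a construction of nonlinear connections having many first integrals, it also gives Theorem~\ref{thmC}.

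\section{The $h$-principle}\label{sec:h}
\subsection{Preliminaries}
Smallness always refers to the fine $C^0$-topology, so errors are bounded by an arbitrary prescribed positive continuous function. ``Near $C$'' means on some neighborhood of $C$.

Let $V\to X$ be a complex vector bundle of rank $n$, and let $\Lambda^q:=\Lambda^q\overline V{}^*$. A \emph{coframe} is an $\R$-linear bundle isomorphism $\theta\colon TX\to V$. It defines the almost complex structure $J_\theta=\theta^{-1}i\theta$, and it identifies $V^*$ with $A^{1,0}_X$ and $\Lambda^q$ with $A^{0,q}_X$. For a $q$-form $\omega$ with values in a complex vector bundle, we write $\omega_\theta^{0,q}$ for the $\Lambda^q$-component of $(\theta^{-1})^*\omega$. Then
\[
N_{J_\theta}=(d\theta)^{0,2}_\theta\in\Gamma(\Lambda^2\otimes V).
\]
Here $d$ is formed with any complex linear connection. The choice is irrelevant because $\theta$ has type $(1,0)$. A coframe and a section of $\Lambda^2\otimes V$ thus determine a formal pair, and we shall deform formal pairs while keeping $V$ fixed. The rank of an element of $\Lambda^2\otimes E$ is its rank as a map $E^*\to\Lambda^2$.

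We use two standard theorems about the $1$-jet bundle $J^1W$ of a vector bundle $W\to M$.

\smallskip
\noindent\emph{Holonomic approximation} \cite[Theorem~3.1.1]{EM}. Let $K\subset M$ be a polyhedron of positive codimension and $s$ a section of $J^1W$ near $K$. Then there are a diffeomorphism $h$, obtained from an arbitrarily small isotopy, and a section $\sigma$ of $W$ near $h(K)$ whose $1$-jet is arbitrarily close to $s$.

\smallskip
\noindent\emph{Convex integration} \cite{Gromov}, \cite[Theorem~18.4.1]{EM}. A principal subspace of $J^1W$ consists of the jets at one point with given value and given derivative along a hyperplane. An open set $\cR\subset J^1W$ is ample if each component of its intersection with a principal subspace has that whole subspace as its convex hull. In this case, a section of $\cR$ which is holonomic near a closed set $C$ is homotopic in $\cR$ to a holonomic section. The homotopy can be chosen stationary near $C$, and so that it moves the underlying section of $W$ arbitrarily little.

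\smallskip
The next lemma is the ampleness argument of \cite{CPS}, stated for general unknowns. If $W$ is complex, the fibers of $J^1W\to W$ are affine spaces over the complex vector spaces $\Hom_\R(T_pM,W_p)$.

\begin{lem}\label{lem:ample}
Let $W,F,F'$ be complex vector bundles over $M$ and let $O\subset W$ be open. Let $\Phi\colon J^1W|_O\to\Hom_\C(F,F')$ be a continuous map over $M$ which is complex affine on each fiber of $J^1W|_O\to O$. Then $\{\rank\Phi\geq r\}$ is open and ample.
\end{lem}
\begin{proof}
Openness is clear. A principal subspace is a complex affine space on which the minors of $\Phi$ are complex polynomials. Its intersection with the relation is therefore either empty or the complement of a proper algebraic subset. Such a complement is connected, open and dense, so its convex hull is the whole subspace.
\end{proof}

\begin{rem}\label{rem:formal}
Fix a coframe $\theta$, a complex function $q$ and an $E$-valued $1$-form $\beta$. The expressions $(dq)^{0,1}_\theta$ and $(d\beta)^{0,2}_\theta$ are surjective complex affine functions of the first derivatives of $q$ and $\beta$. Given sections $\eta$ of $\Lambda^1$ and $\nu$ of $\Lambda^2\otimes E$, we can thus correct the derivative parts of $j^1q$ and $j^1\beta$ so that these expressions formally equal $\eta$ and $\nu$. We do so with a linear right inverse, so that the correction vanishes wherever the equalities already hold. All initial formal solutions below are obtained in this way.
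\end{rem}

\subsection{Proof of Theorem~\ref{thmA}}
The case $k=0$ is \cite[Theorem~A]{CPS}, so let $k\geq1$. In this subsection all objects depend smoothly on a parameter in $P=\R^m$, $m\geq0$. They are defined over $X\times P$, but differential forms and $d$ refer only to the directions of $X$.

\subsubsection{Approximation by chains}
For $u=(x,y_1,\dots,y_{k+1})$ and a complex function $f$, define $u^f$ by the Taylor shift
\[
x^f:=x+f,\qquad y_j^f:=\sum_{l=0}^{k+1-j}y_{j+l}\frac{f^l}{l!}.
\]
The terms containing $df$ cancel in $dy_j^f-y_{j+1}^f\,dx^f$. With the convention $\alpha_{k+1}(u):=dy_{k+1}$, we obtain
\begin{equation}\label{eq:shift}
\alpha_j(u^f)=\sum_{l=0}^{k+1-j}\alpha_{j+l}(u)\frac{f^l}{l!}\qquad(1\leq j\leq k).
\end{equation}
In particular, $\alpha(u^f)$ depends only on the values of $f$.

\begin{lem}\label{lem:approx}
Let $u\colon X\times P\to\C^{k+2}$, and let $a$ be a $\C^k$-valued $1$-form which equals $\alpha(u)$ near a closed set $C$. Then there is a map $u'$, equal to $u$ near $C$, such that $\alpha(u')$ is arbitrarily close to $a$.
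\end{lem}
\begin{proof}
Suppose first that $a-\alpha(u)$ has a single nonzero component, the $j$-th, and that this component is $\rho\,dt$. Here $t$ is a real function and $\rho$ is a complex function with compact support disjoint from $C$. Choose a cut-off function $\chi$ which equals $1$ near $\supp\rho$ and is supported in a small compact neighborhood of $\supp\rho$. For constants $\varepsilon,\lambda>0$ put
\[
f:=\varepsilon\chi e^{i\lambda t}.
\]
By \eqref{eq:shift}, $\alpha(u^f)-\alpha(u)=O(\varepsilon)$ uniformly in $\lambda$. Fix $\varepsilon$ small. Let $\psi(z):=-1/z$, and define
\[
h_l:=0\quad(l\leq j),\qquad h_l:=\frac{\rho}{i\lambda}\,\psi^{(l-j-1)}(f)\quad(j<l\leq k+1).
\]
Near $\supp\rho$ we have $|f|=\varepsilon$ and $df=i\lambda f\,dt$. The $h_l$ therefore extend smoothly by zero, and they are $O(1/\lambda)$. Let $u':=u^f+(0,h_1,\dots,h_{k+1})$. Then
\[
\alpha_l(u')-\alpha_l(u^f)=dh_l-h_{l+1}\,df-h_{l+1}\,dx.
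\]
For $l<j$ this is zero. For $l=j$ it is
\[
\frac{\rho}{i\lambda}\frac{df}{f}+O(1/\lambda)=\rho\,dt+O(1/\lambda).
\]
For $j<l\leq k$ the terms containing $df$ cancel, and what remains is
\[
\frac{1}{i\lambda}\psi^{(l-j-1)}(f)\,d\rho-h_{l+1}\,dx=O(1/\lambda).
\]
Taking $\lambda$ large settles the special case.

In general, local coordinates and a partition of unity express $a-\alpha(u)$ as a countable, locally finite sum of such terms. Add them one after another. Choose the supports of the modifications to be locally finite and disjoint from $C$, and keep the error at the $i$-th step below $2^{-i}$ times the prescribed bound. On each compact set the process stops after finitely many steps, and the resulting map is the required $u'$.
\end{proof}

\subsubsection{The relative $h$-principle}
Let $V=\C^k\oplus E$ over $X\times P$. A \emph{formal chain of length $k$} is a tuple $(\theta,\xi,\eta,\nu)$ consisting of a coframe $\theta=(a,\beta)$, sections $\xi,\eta$ of $\Lambda^1$ and a section $\nu$ of $\Lambda^2\otimes E$, such that
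\[
(\xi\wedge\eta,\nu)\in\Lambda^2\otimes(\C\oplus E)
\]
has rank at least $r$ everywhere. It is \emph{holonomic with potential $u$} if
\begin{equation}\label{eq:hol}
a=\alpha(u),\qquad \xi=(dx)^{0,1}_\theta,\qquad\eta=(dy_{k+1})^{0,1}_\theta,\qquad\nu=(d\beta)^{0,2}_\theta.
\end{equation}
In that case \eqref{eq:chain} gives $N_{J_\theta}=(0,\dots,0,\xi\wedge\eta,\nu)$.

\begin{prop}\label{prop:rel}
Suppose that a formal chain is holonomic with potential $u$ near a closed set $C\subset X\times P$. Then it is homotopic through formal chains to a holonomic one whose potential equals $u$ near $C$. The homotopy is stationary near $C$ and moves $\theta$ arbitrarily little.
\end{prop}
\begin{proof}
We establish the equations \eqref{eq:hol} in three steps. Each step is stationary near $C$ and moves $\theta$ arbitrarily little.

\emph{Step 1.} After shrinking its domain, extend $u$ to $X\times P$ and apply Lemma~\ref{lem:approx}. Move $a$ linearly to $\alpha(u')$, keeping $\beta,\xi,\eta,\nu$ fixed. The change is small, so $\theta$ remains a coframe. We may now assume that $a=\alpha(u)$ everywhere.

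\emph{Step 2.} Keep $u$ and $\beta$ fixed, and take as unknown a section $(f,\eta,\nu)$ of $\C\oplus\Lambda^1\oplus(\Lambda^2\otimes E)$. By \eqref{eq:shift}, $\theta_f:=(\alpha(u^f),\beta)$ involves no derivative of $f$. Over the open set where $\theta_f$ is invertible, Lemma~\ref{lem:ample} applies to
\[
\Phi=\big((dx+df)^{0,1}_{\theta_f}\wedge\eta,\ \nu\big).
\]
A formal solution is given by the $1$-jets of the present $\eta$ and $\nu$, together with $f=0$ and a formal derivative of $f$ for which $(dx+df)^{0,1}_\theta=\xi$. It is holonomic near $C$. Apply convex integration. Along the resulting homotopy, the coframe $\theta_f$, the formal value of $(dx+df)^{0,1}_{\theta_f}$ and the sections $\eta,\nu$ constitute a formal chain. At the end we replace $u$ by $u^f$. The first two equations of \eqref{eq:hol} now hold.

\emph{Step 3.} Keep $x,y_1,\dots,y_k$ fixed, and take as unknowns a function $q$ and the form $\beta$. Put
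\[
\theta=(\alpha_1,\dots,\alpha_{k-1},\,dy_k-q\,dx,\,\beta),\qquad
\Phi=\big((dx)^{0,1}_\theta\wedge(dq)^{0,1}_\theta,\ (d\beta)^{0,2}_\theta\big).
\]
Again $\theta$ involves no derivatives of the unknowns, and Lemma~\ref{lem:ample} applies where it is invertible. Start from $q=y_{k+1}$ and the present $\beta$, with formal derivatives realizing $\eta$ and $\nu$. Convex integration gives a homotopy of formal chains in which $\xi=(dx)^{0,1}_\theta$, while $\eta$ and $\nu$ are the formal values of $(dq)^{0,1}_\theta$ and $(d\beta)^{0,2}_\theta$. Its endpoint is holonomic with potential $(x,y_1,\dots,y_k,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Consider a map $D^m\to\cF_k^r$, $m\geq0$, with a lift to $\cG_k^r$ over $\partial D^m$. After a radial reparametrization and the usual smoothing in the parameter, we may assume that it is a smooth family over $P=\R^m$ which is lifted near $P\setminus\inte D^m$. Let $V$ be the bundle $(TX,J)$ over $X\times P$. The forms $a_j$ define a surjection $V\to\C^k$, and a splitting gives $V=\C^k\oplus E$. Take the identity as $\theta$ and the $E$-component of $N$ as $\nu$. This is a formal chain which is holonomic near $C=X\times(P\setminus\inte D^m)$. Conversely, every formal chain defines a family in $\cF_k^r$. Proposition~\ref{prop:rel} therefore deforms our map, relative to $\partial D^m$, to one over which the given lift extends.
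\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{corA}]
Let $\theta\colon TX\to\C^n$ be a complex trivialization, and let $e_1,\dots,e_n$ be the standard basis of $\Lambda^1$. Put $k=n-r+1$ and $E=\C^{r-1}$. Take $\xi=e_1$ and $\eta=e_2$, and let the components of $\nu$ be $r-1$ distinct basis vectors $e_i\wedge e_j$ other than $e_1\wedge e_2$. Proposition~\ref{prop:rel} gives a structure $J'$, homotopic and arbitrarily close to $J$, with $r\leq\rank N_{J'}\leq n-k+1=r$.
\end{proof}

\subsection{Examples}
\begin{ex}
Every product of two orientable $3$-manifolds is parallelizable. It therefore carries almost complex structures of constant rank $1$, $2$ and $3$, all in the same homotopy class.
\end{ex}

\begin{ex}
Maximal rank excludes non-constant local holomorphic functions when $n\geq3$ \cite{Muskarov}. The structures of rank one constructed above have the same property. Indeed, they have a chain of length $n$ with $\delbar x\wedge\delbar y_{n+1}\neq0$. Suppose that $dF=c_1\alpha_1+\dots+c_j\alpha_j$ with $c_j\neq0$ on some open set. Differentiating gives $dx\wedge\alpha_{j+1}\equiv0$ modulo $\alpha_1,\dots,\alpha_j$. This is impossible, because $\alpha_1,\dots,\alpha_n$, $\alpha_{n+1}=dy_{n+1}$ and $dx$ are pointwise independent.
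\end{ex}

\section{Existence on general manifolds}\label{sec:ex}
\subsection{Preliminaries}
\begin{defin}
A connection on a complex vector bundle $\pi\colon Q\to M$ is the germ along the zero section of a $\pi^*Q$-valued $1$-form $\vartheta$ on $Q$ which restricts to the identity on the fibers. A first integral at $p\in M$ is the germ at $0_p$ of a complex function $F$ with $dF=c\circ\vartheta$ for some section $c$ of $\pi^*Q^*$. First integrals are independent if the corresponding covectors $c(0_p)$ are. The connection has depth at least $k$ if it has $k$ independent first integrals at every point.
\end{defin}

These connections need not be linear. In a local trivialization they read $\vartheta=dv+B(p,v)$, where $B$ is a vector valued $1$-form on $M$ depending smoothly on the fiber coordinate $v$. One can form direct sums of connections and glue them by partitions of unity on $M$. In particular, a connection given near a closed subset of $M$ agrees near that subset with a global one.

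A bundle of Haefliger type and rank $k$ has a connection of depth $k$. Indeed, the forms $(\partial_vF)^{-1}dF$ associated with its defining maps $F$ agree on overlaps. Here $\partial_vF$ is the derivative along the fibers.

\begin{ex}
A flat bundle is of Haefliger type, by means of its flat trivializations. Next, let $Y$ be a complex manifold with holomorphic charts $z_i$ and a subordinate partition of unity $\chi_i$. The map
\[
L(p,p')=\sum_i\chi_i(p)\,(d_pz_i)^{-1}\big(z_i(p')-z_i(p)\big)\in T_pY
\]
is holomorphic in $p'$, and it identifies a neighborhood of the diagonal with a neighborhood of the zero section. The maps $z_i\circ\operatorname{pr}_2\circ L^{-1}$ show that $TY$ is of Haefliger type. The property is clearly preserved by direct sums and smooth pull-backs.
\end{ex}

\subsubsection{Solutions outside a union of balls}
Exact $(1,0)$-forms lie in the kernel of $N_J$. First integrals provide such forms outside a union of balls.

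\begin{lem}\label{lem:skeleton}
Let $Q\to X$ have a connection $\vartheta$ of depth at least $k$, and let $a$ be a $Q$-valued $1$-form. Then there are a form $a'$, arbitrarily close to $a$, and a locally finite family of disjoint smooth closed $2n$-balls $D_i\subset X$ with the following properties.
\begin{enumerate}
\item Near each point outside $\bigcup\inte D_i$ there is a complex linear surjection $c\colon Q\to\C^k$ such that $c\circ a'$ is exact.
\item For each $i$ there is a complex linear surjection $c_i\colon Q|_{D_i}\to\C^k$ such that $c_i\circ a'$ is exact near $\partial D_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Triangulate $X$ finely. Then for each top simplex $\Delta_i$ there is a $\C^k$-valued function $F_i$, defined near the zero section over $\Delta_i$, such that $dF_i=\hat c_i\circ\vartheta$ with $\hat c_i$ surjective. Let $K$ be the $(2n-1)$-skeleton.

At each $p\in X$ there is a unique $1$-jet of a section $\sigma$ of $Q$ with $\sigma(p)=0$ and $(\sigma^*\vartheta)_p=a_p$. Apply holonomic approximation to these jets. We obtain a small diffeomorphism $h$ and a small section $\sigma$ near $h(K)$ such that $\sigma^*\vartheta$ is close to $a$. Let $\chi$ be a cut-off function which is supported in the domain of $\sigma$ and equals $1$ near $h(K)$. Put
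\[
a':=a+\chi(\sigma^*\vartheta-a),\qquad\tilde\sigma:=\chi\sigma.
\]
If the approximation is close enough, $\tilde\sigma$ maps $h(\Delta_i)$ into the domain of $F_i$. Put $c_i:=\hat c_i\circ\tilde\sigma$ near $h(\Delta_i)$. Outside $\supp(1-\chi)$ we have $c_i\circ a'=d(F_i\circ\tilde\sigma)$. It remains to choose a smooth ball $D_i$ in the interior of $h(\Delta_i)$ whose interior contains the compact set $h(\Delta_i)\cap\supp(1-\chi)$.
\end{proof}

\subsubsection{Filling a ball}
The exact forms need not extend over the balls as independent exact forms. We extend them instead as the first $k$ members of a chain of length $k+1$. This is the reason why rank zero is excluded from our results.

\begin{prop}\label{prop:fill}
Let $D$ be a closed $2n$-ball, let $0\leq k\leq n-1$, and let $V=\C^k\oplus\C^{n-k}$. Let $\theta=(a,\beta)$ be a coframe on $D$ with $a=dy$ near $\partial D$, where $y=(y_1,\dots,y_k)$. Let $\nu$ be a section of $\Lambda^2\otimes\C^{n-k}$ of rank at least $r$. Then there are a compact set $S\subset\inte D$ and a homotopy of such pairs $(\theta,\nu)$, stationary near $\partial D$ and moving $\theta$ arbitrarily little, at the end of which
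\[
(d\theta)^{0,2}_\theta=(0,\nu)\ \text{ near }S,\qquad a=dy\ \text{ on }D\setminus S.
\]
\end{prop}
\begin{proof}
Write $\beta=(b,\beta')$ and $\nu=(\nu_1,\nu')$ according to $\C^{n-k}=\C\oplus\C^{n-k-1}$.

\emph{Step 1: a solid torus.} Choose a domain $T\cong S^1\times D^{2n-1}$ in $\inte D$ such that $y$ is defined and $a=dy$ near $D\setminus\inte T$. For instance, attach a thin handle to a large concentric ball. Apply holonomic approximation along $\partial T$ to the formal $1$-jet with value $0$ and derivative $b$. After a small isotopy of $T$, we obtain a function $y_{k+1}$ near $\partial T$ with $dy_{k+1}$ close to $b$. A small change of $b$ then gives $b=dy_{k+1}$ near $\partial T$.

Choose a collar $U=\partial T\times[-3,3]\subset\inte D$ on which $(a,b)=(dy,dy_{k+1})$. Let $t$ be its second coordinate, with $T\cap U=\{t\leq0\}$. Write $T_c:=T\cup\{0\leq t\leq c\}$ for $c=1,2,3$.

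\emph{Step 2: the forms $a_j$ on the collar.} Choose real functions $\kappa$ and $\psi$ of $t$ as follows: $\kappa(t)=t$ for $t\leq1$ and $\kappa$ is constant for $t\geq2$, while $\psi=0$ near $-3$ and $\psi=1$ for $t\geq-2$. For a small $\varepsilon>0$ put $x:=\varepsilon\kappa(t)$, and move $a$ linearly on $U$ to
\[
a_j=dy_j-\psi\,y_{j+1}\,dx\qquad(1\leq j\leq k).
\]
This change is $O(\varepsilon)$ and vanishes for $t\geq2$. We claim that on $\{t>-2\}$
\begin{equation}\label{eq:collar}
(da)^{0,2}_\theta=0\quad\text{for every coframe of the form }\ \theta=(a,\ dy_{k+1}-\varepsilon q\,dt,\ \beta'),
\end{equation}
whatever the function $q$ and the form $\beta'$ are. Indeed, $da_j=dx\wedge dy_{j+1}$ there. The form $dx$ is a multiple of $dt$, and $dy_{j+1}$ agrees modulo $dt$ with the $(j+1)$-st component of $\theta$, which has type $(1,0)$.

\emph{Step 3: making $\nu_1$ decomposable.} The map $\varphi\mapsto\varphi^{0,1}_\theta$ trivializes the real cotangent bundle of the ball $D$. Hence the degree of
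\[
(\varepsilon\,dt)^{0,1}_\theta\colon\partial T\lra\Lambda^1\setminus\{0\}\simeq S^{2n-1}
\]
is, up to sign, the degree of the Gauss map of $\partial T$. By the Poincar\'e--Hopf theorem this is the Euler characteristic of $T$, which is zero. As $\partial T$ is connected, the map is null-homotopic. Thus $(\varepsilon\,dt)^{0,1}_\theta$ extends from $U$ to a map $\xi\colon D\to\Lambda^1\setminus\{0\}$. Since $D$ is contractible, there is a map $g\colon D\to GL(\Lambda^1)$ with $ge_1=\xi$. Put $\eta:=ge_2$.

The set $R$ of elements of $\Lambda^2\otimes\C^{n-k}$ of rank at least $r$ is non-empty and Zariski open, hence connected. It contains an element $\nu^0$ whose first component is $e_1\wedge e_2$. The maps $\nu$ and $(\Lambda^2g)\nu^0$ from $D$ to $R$ are homotopic. Cutting off the time parameter of this homotopy near $\partial D$, we arrange that $\nu_1=\xi\wedge\eta$ on $T_3$.

\emph{Step 4: solving on the collar.} On $\{-2<t<3\}$ take $(q,\beta')$ as unknowns, with $\theta$ as in \eqref{eq:collar} and
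\[
\Phi=\big((\varepsilon\,dt)^{0,1}_\theta\wedge(dq)^{0,1}_\theta,\ (d\beta')^{0,2}_\theta\big).
\]
Start from $q=0$ and the present $\beta'$, with formal derivatives realizing $\eta$ and $\nu'$. Lemma~\ref{lem:ample} and convex integration give a homotopy to a holonomic solution. Multiply its time parameter by a cut-off function of $t$ which has compact support in $(-2,3)$ and equals $1$ near $[-1,2]$.

As in Step 3 of Proposition~\ref{prop:rel}, this defines a homotopy of $\theta,\xi,\eta,\nu$. It extends to $D$ as the constant homotopy, and it preserves the equations $\nu_1=\xi\wedge\eta$ on $T_3$ and $\xi=(\varepsilon\,dt)^{0,1}_\theta$ on $U$. At its end, \eqref{eq:collar} and $db=\varepsilon\,dt\wedge dq$ show that $(d\theta)^{0,2}_\theta=(0,\nu)$ near $\{-1\leq t\leq2\}$.

\emph{Step 5: solving inside.} On $\inte T_1$ the tuple $(\theta,\xi,\eta,\nu')$ is a formal chain of length $k+1$. On $\{-1<t<1\}$ we have $x=\varepsilon t$, so it is holonomic there with potential $(x,y_1,\dots,y_{k+1},q)$. Apply Proposition~\ref{prop:rel} on $\inte T_1$ with $C=\{0\leq t<1\}$. The homotopy is supported in $T$ and so extends to $D$, where we keep $\nu_1=\xi\wedge\eta$ on $T_1$. At its end, $(d\theta)^{0,2}_\theta=(0,\nu)$ also holds on $\inte T_1$. The set $S=T_2$ has the required properties.
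\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $V=(TX,J)$, let $E\subset V$ be the annihilator of $\ker N$, and let $Q$ be a complement of $E$. Then $Q\cong(\ker N)^*$ has rank $k=n-r\leq n-1$ and carries a connection of depth $k$. With respect to $V=Q\oplus E$, write the identity coframe as $\theta=(a,\beta)$ and write $N=(0,\nu)$. Since $E$ has rank $r$, any tensor $(0,\nu)$ with $\rank\nu\geq r$ has rank exactly $r$.

Move $a$ linearly to the form given by Lemma~\ref{lem:skeleton}. The surjections in that lemma are now isomorphisms. On each ball $D_i$, trivialize $Q$ by $c_i$, trivialize $E$ arbitrarily, and apply Proposition~\ref{prop:fill}. Afterwards $(d\theta)^{0,2}_\theta=(0,\nu)$ near the closed set $S=\bigcup S_i$. Near each point outside $S$, the form $a$ is exact in a suitable trivialization of $Q$. Consequently $(da)^{0,2}_\theta=0$ on $X\setminus S$ for \emph{every} coframe whose $Q$-component is $a$.

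Finally, keep $a$ fixed and apply Lemma~\ref{lem:ample} with the unknown $\beta$ and $\Phi=(d\beta)^{0,2}_{(a,\beta)}$. Start from formal derivatives realizing $\nu$. Convex integration relative to $S$ then gives $(d\theta)^{0,2}_\theta=(0,\nu)$ on all of $X$. Each of these homotopies preserves $\rank\nu=r$ and moves $\theta$ arbitrarily little.\qed

\begin{proof}[Proof of Corollary~\ref{corB}]
Write $(TX,J)=Q\oplus E$ with $Q$ of Haefliger type and $E$ of rank $r$. The elements of $\Lambda^2\otimes E$ of rank less than $r$ form a fiberwise algebraic subset of complex codimension $\binom n2-r+1$. This exceeds $n$ when $n\geq5$. A generic section $\nu$ therefore has constant rank $r$, and Theorem~\ref{thmB} applies to $N=(0,\nu)$. For the last assertion, let $Q$ be the complex span of a nowhere vanishing vector field.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
We need a connection of large depth on an arbitrary bundle. We construct it on the eigenlines of a generic Hermitian endomorphism, and we keep one first integral for each group of colliding eigenvalues. The codimension count for collisions is that of von Neumann and Wigner \cite{vNW}. The construction on a single line is an explicit form of a known fact: line bundles over a base of dimension at most $3$ carry holomorphic Haefliger structures, cf.\ \cite{HS}.

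\begin{prop}\label{prop:depth}
Every complex vector bundle $V$ of rank $n$ over a manifold $M$ of dimension $d$ has a connection of depth at least $n-\lfloor(n+2d)/8\rfloor$.
\end{prop}
\begin{proof}
\emph{Step 1: generic data.} A \emph{pattern} is a sequence of positive integers $m_1,\dots,m_s$ with sum $n$, in which each index is marked as good or bad. Consider a triple $(H,w,w')$ consisting of a Hermitian endomorphism and two vectors of an $n$-dimensional Hermitian space. It \emph{has} this pattern if the space is an orthogonal sum of subspaces $V_j$ of dimension $m_j$ such that
\begin{itemize}
\item $H$ acts as a scalar on each $V_j$;
\item $w\perp V_j$ if $j$ is bad;
\item $w'\perp V_j$ if $j$ is bad and $m_j=1$.
\end{itemize}
The orthogonal decompositions form a compact manifold of dimension $n^2-\sum m_j^2$. The triples having a given pattern therefore form a closed $U(n)$-invariant subset of the $(n^2+4n)$-dimensional space of all triples. This subset is the image, under a smooth equivariant map, of a manifold of dimension $n^2+4n-\sum d_j$, where
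\[
d_j:=\begin{cases}
m_j^2-1&\text{if $j$ is good},\\
m_j^2-1+2m_j&\text{if $j$ is bad and $m_j\geq2$},\\
4&\text{if $j$ is bad and $m_j=1$}.
\end{cases}
\]
Fix a Hermitian metric on $V$. By transversality, there are a Hermitian endomorphism $H$ of $V$ and sections $w,w'$ which at no point have a pattern with $\sum d_j>d$. There are finitely many patterns. The fiberwise distance from $(H,w,w')$ to the triples with these excluded patterns is thus bounded below by a positive continuous function on $M$. We fix a smooth function $\delta\colon M\to(0,1)$, whose required smallness is specified in Step 4.

Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $H$, and let $\gamma_l:=\lambda_{l+1}-\lambda_l$ be the gaps, with $\gamma_0=\gamma_n=\infty$. For an interval $A=\{i,\dots,j\}$, let $M_A$ be the open set where $\gamma_{i-1}>0$ and $\gamma_j>0$. Over $M_A$, the eigenspaces of $\lambda_i,\dots,\lambda_j$ span a smooth subbundle $V_A$. Let $w_A$ and $w'_A$ be the orthogonal projections of $w$ and $w'$ to $V_A$.

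Given a connection on $V_A$, an \emph{adapted integral} at $p$ is the germ of a section $\sigma$ of $V_A^*$ such that $\sigma(p)\neq0$, the function $\sigma(w_A)$ is constant, and $\sigma$ is a first integral when viewed as a fiberwise linear function on $V_A$.

By induction on $m=|A|$, we construct connections $\vartheta_A$ on $V_A\to M_A$ with three properties.
\begin{enumerate}[(a)]
\item If $A$ is cut into two non-empty intervals $A'$ and $A''$ between $l$ and $l+1$, then $\vartheta_A=\vartheta_{A'}\oplus\vartheta_{A''}$ wherever $\gamma_l>m\delta$.
\item There is an adapted integral at each point where $|w_A|^2\geq m\delta$.
\item If $m=1$, there is a first integral with nonzero differential at each point where $|w'_A|^2\geq\delta$.
\end{enumerate}

\emph{Step 2: the case $m=1$.} We omit the subscript $A$. Quotients of vectors in the same line are complex numbers. Put
\[
U_1:=\{|w|^2>\delta/4\},\qquad U_2:=\{|w|^2<\delta/2<|w'|^2\}.
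\]
Choose a function $\chi_1$ which equals $1$ on $U_1$ and vanishes near $\{w=0\}$. Choose a function $\chi_2$ which equals $1$ on $U_2$ and is supported in $\{|w|^2<\delta,\ w'\neq0\}$. Let $\varphi:=\chi_2\,w/(2w')$, and define functions of $v\in V_A$ by
\[
F_1:=\varphi+\frac vw\ \text{ over }U_1,\qquad
F_2:=\varphi^2+\frac v{w'}+\chi_1\Big(\frac vw\Big)^2\ \text{ over }U_2.
\]
Both are holomorphic on the fibers, with nonzero fiber derivative along the zero section. Over $U_1\cap U_2$ we have $F_2=F_1^2$. The forms $(\partial_vF_i)^{-1}dF_i$ thus define a connection over $U_1\cup U_2$. This open set contains the closed set $\{\max(|w|^2,|w'|^2)\geq\delta\}$. Let $\vartheta_A$ be a connection over $M_A$ which agrees with the one just defined near that closed set. Then (c) holds. Near a point with $|w|^2\geq\delta$ we have $\varphi=0$, so $F_1$ is adapted and (b) holds.

\emph{Step 3: the case $m\geq2$.} Let $\gamma$ be the largest of the $m-1$ gaps inside $A$. On $\{\gamma>(m-1)\delta\}$, cut $A$ at any gap exceeding $(m-1)\delta$ and take $\vartheta_{A'}\oplus\vartheta_{A''}$. The result does not depend on the cut: by (a) for shorter intervals, two different cuts both give the direct sum over the three resulting pieces. Let $\vartheta^0$ be a connection over $M_A$ which agrees with this one near the closed set
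\[
\Omega:=\{\gamma\geq(m-\tfrac12)\delta\}.
\]
Consider a point of $\Omega$ where $|w_A|^2\geq m\delta$. There $|w_{A'}|^2\geq|A'|\delta$ or $|w_{A''}|^2\geq|A''|\delta$. By (b), one summand has an adapted integral, and its extension by zero is an adapted integral of $\vartheta^0$. Let $Z$ be the set of those points of $\Omega\cap\{|w_A|^2\geq m\delta\}$ at which $\vartheta^0$ has no adapted integral with $\sigma(w_A)=0$. It is closed in $M_A$.

At each $p\in Z$ there is exactly one adapted integral with $\sigma(w_A)=1$. Existence follows by scaling. For uniqueness, the difference $\sigma$ of two of them is a linear first integral with $\sigma(w_A)=0$, so $\sigma(p)=0$ by the definition of $Z$. Write $\vartheta^0=dv+B$ in a local trivialization. The condition of being a first integral reads $(d\sigma)v=\sigma B(\cdot,v)$. Differentiating at $v=0$ along the basis vectors gives a homogeneous linear ordinary differential equation for $\sigma$ along every curve. Hence $\sigma$ vanishes near $p$.

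By uniqueness, these germs are locally represented by a single section along $Z$. Since $Z$ is closed and $M_A$ is paracompact, they are the germs of one section defined near $Z$. A partition of unity now gives a section $\sigma_0$ of $V_A^*$ over $\{w_A\neq0\}$ which satisfies $\sigma_0(w_A)=1$ and is a first integral of $\vartheta^0$ near $Z$. Viewing $\sigma_0$ as a function on the total space, put
\[
\omega:=d\sigma_0-\sigma_0\circ\vartheta^0.
\]
This $1$-form vanishes on the fibers, and it vanishes over a neighborhood of $Z$. Choose a function $\tau$ on $M_A$ which is supported in $\{\gamma<m\delta,\ w_A\neq0\}$ and equals $1$ near $\{\gamma\leq(m-\frac12)\delta,\ |w_A|^2\geq m\delta\}$. Define the connection
\[
\vartheta_A:=\vartheta^0+\tau\,\omega\otimes w_A.
\]
Property (a) holds because $\tau=0$ where $\gamma>m\delta$. To check (b), let $p$ be a point with $|w_A|^2\geq m\delta$.
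\begin{itemize}
\item If $p\notin\Omega$, then $\tau=1$ near $p$. Thus $\sigma_0\circ\vartheta_A=d\sigma_0$, and $\sigma_0$ is adapted.
\item If $p\in Z$, then $\vartheta_A=\vartheta^0$ near $p$, and again $\sigma_0$ is adapted.
\item If $p\in\Omega\setminus Z$, then $\vartheta^0$ has an adapted integral $\sigma$ with $\sigma(w_A)=0$. It satisfies $\sigma\circ\vartheta_A=\sigma\circ\vartheta^0=d\sigma$, so it is adapted for $\vartheta_A$.
\end{itemize}
This completes the induction.

\emph{Step 4: counting first integrals.} Let $\vartheta:=\vartheta_{\{1,\dots,n\}}$, which is a connection on $V$ over all of $M$, and fix $p\in M$. Starting from $\{1,\dots,n\}$, cut an interval $A$ whenever it has an interior gap exceeding $|A|\delta$ at $p$. The process ends with intervals $A_1,\dots,A_s$ of lengths $m_j$, all of whose interior gaps at $p$ are at most $n\delta$. By (a), $\vartheta=\bigoplus\vartheta_{A_j}$ near $p$. Mark $j$ as good if the hypothesis of (b) or (c) holds for $A_j$ at $p$, and as bad otherwise. Each good index supplies a first integral. These are independent, since they come from different summands.

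At $p$, replace $H$ on each $V_{A_j}$ by one of its eigenvalues there. Delete the components $w_{A_j}$ for bad $j$, and the components $w'_{A_j}$ for bad $j$ with $m_j=1$. The resulting triple has the pattern just defined. Its distance from $(H,w,w')(p)$ is at most $C_n\sqrt{\delta(p)}$, where $C_n$ depends only on $n$. We choose $\delta$ so that $C_n\sqrt\delta$ is below the positive lower bound from Step 1. Then our pattern is not excluded, that is, $\sum d_j\leq d$.

Put $\ell_j:=m_j-1$ for good $j$ and $\ell_j:=m_j$ for bad $j$. The number of good indices is $n-\sum\ell_j$. We compute
\[
m_j+2d_j-8\ell_j=\begin{cases}
(2m_j-3)(m_j-2)&\text{if $j$ is good},\\
(2m_j+1)(m_j-2)&\text{if $j$ is bad and $m_j\geq2$},\\
1&\text{if $j$ is bad and $m_j=1$}.
\end{cases}
\]
Each of these numbers is non-negative. Summing over $j$ gives $8\sum\ell_j\leq n+2d$, which proves the proposition.
\end{proof}

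\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $V=(TX,J)$ and $k:=n-\lfloor5n/8\rfloor$. Since $n\geq2$, we have $k\leq n-1$. By Proposition~\ref{prop:depth} with $d=2n$, the bundle $V$ has a connection of depth at least $k$. Apply Lemma~\ref{lem:skeleton} to the identity coframe, with $Q=V$. We obtain a nearby coframe $\theta$ and balls $D_i$. Near each point outside $\bigcup\inte D_i$, the structure $J_\theta$ has $k$ independent exact $(1,0)$-forms, so its rank there is at most $n-k$.

On each $D_i$, complete $c_i$ to a trivialization $V|_{D_i}\cong\C^k\oplus\C^{n-k}$, and apply Proposition~\ref{prop:fill} with $r=0$ and $\nu=0$. This changes $\theta$ arbitrarily little, and only in the interior of $D_i$. Afterwards the first $k$ components of $\theta$ lie in the kernel of the Nijenhuis tensor, both near $S_i$ and on $D_i\setminus S_i$. The resulting structure is arbitrarily close to $J$ and has rank at most $n-k=\lfloor5n/8\rfloor$ everywhere.
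\end{proof}

\end{document}
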